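# Exact error of the multiconfigurational dynamics of bosons with time-dependent interactions of harmonic type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent harmonic interaction model is a standard numerical benchmark of the multiconfigurational time-dependent Hartree method for bosons (MCTDHB). We solve this benchmark analytically for entangled Gaussian states, with arbitrary driving of both the trap and the interaction. For $M\ge2$ orbitals and $N\to\infty$ bosons at mean-field coupling, we prove that the squared norm error of MCTDHB is asymptotic to $\nu(t)^MN^{1-M}$, where $\nu(t)$ is the exact number of depleted particles. No $M$-orbital state does better. Thus MCTDHB is asymptotically the best approximation at every instant, and to leading order its error does not accumulate in time. We also obtain (i) the leading error of the ground-state energy, which agrees with published data; (ii) an error estimator built from the computed occupations; and (iii) exponential convergence in $M$ for every $N$, as long as the MCTDHB solution exists.

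## I. Introduction

In experiments with Bose-Einstein condensates, both the trap and the interparticle interaction can be varied in time. The resulting dynamics is rarely solvable, and a widely used tool for computing it is the MCTDHB method [1], the bosonic member of the MCTDH family [2]. It expands the state of $N$ bosons in $M$ variationally evolving orbitals. For large $N$ only a few orbitals are affordable, so one needs to know how accurate a few orbitals are.

Lode, Sakmann, Alon, Cederbaum, and Streltsov [3] studied this question in the harmonic interaction model (HIM) [4], which they extended to time-dependent potentials. They found rapid numerical convergence for the ground state, and for driven systems of up to 50 bosons. They also observed that larger systems need fewer orbitals at fixed $K(N-1)$, where $K$ is the interaction strength. The benchmark was later carried over to fermions and is reviewed in Ref. [5]. Cosme, Weiss, and Brand [6] showed, however, that the usual internal convergence tests can accept wrong results. Numerical agreement therefore cannot replace an error estimate.

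The available estimates do not determine the error in this benchmark. The regularity theory of Koch and Lubich [7] treats bounded potentials while the density matrices stay invertible. The closest result to ours, the quasi-optimal error bound of Conte and Lubich [8], depends on lower bounds for the retained singular values. In a condensate these tend to zero as $N$ grows. Bounds that are robust to small singular values [9] assume that the part of the dynamics discarded by the method is small. Bogoliubov theory and its corrections give norm approximations to any order in $N^{-1/2}$ [10], and they underlie a recent algorithm whose cost is independent of $N$ [11]. These are different approximations, and they do not estimate the MCTDHB error.

In this work we determine that error in the HIM, including its leading constant:

$$
\|\Phi(t)-\Psi(t)\|^2=\nu(t)^M\,N^{1-M}\,\big[1+O(N^{-1/3})\big].
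$$

Here $\Phi$ is the MCTDHB state and $\Psi$ the exact one. No assumption is made on the occupations or the residual of $\Phi$. Both are controlled in the proof. To our knowledge, this is the first exact error law for MCTDHB dynamics beyond the mean-field level.

The paper is organized as follows. Section II describes the exact states and their natural orbitals, and Sec. III the MCTDHB equations. Section IV treats the ground state. Section V proves the error law for the dynamics. Section VI proves convergence in $M$ at fixed $N$. Section VII discusses the results and their limits.

## II. The Harmonic Interaction Model (HIM)

### A. Basic definitions

We work in one dimension, as do the benchmarks of Ref. [3]. Let $\omega^2(t)$ and $K(t)$ be arbitrary continuous real functions. The Hamiltonian is

$$
H=\sum_{i=1}^N\frac{p_i^2+\omega^2x_i^2}{2}+K\sum_{i<j}(x_i-x_j)^2=\sum_{i=1}^N\frac{p_i^2+\delta^2x_i^2}{2}-gX^2, \tag{1}
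$$

with $g=NK$, $\delta^2=\omega^2+2g$, and $X=N^{-1/2}\sum_ix_i$. Separating the center of mass [3,4] gives the normalized exact solutions

$$
\Psi\propto\exp\Big[-\frac{\alpha_r}{2}\Big(\sum_ix_i^2-X^2\Big)-\frac{\alpha_c}{2}X^2\Big],\qquad i\dot\alpha_r=\alpha_r^2-\delta^2,\quad i\dot\alpha_c=\alpha_c^2-\omega^2 . \tag{2}
$$

The ground state of a static HIM has $\alpha_r=\delta$ and $\alpha_c=\omega$. The central quantity is

$$
\nu(t)=\frac{|\alpha_r-\alpha_c|^2}{4\,\mathrm{Re}\,\alpha_r\,\mathrm{Re}\,\alpha_c}. \tag{3}
$$

We assume that on $[0,T]$, with a constant $\Gamma$ independent of $N$,

$$
|\omega^2|,\,|g|,\,|\alpha_r|,\,|\alpha_c|\le\Gamma,\qquad \mathrm{Re}\,\alpha_r,\ \mathrm{Re}\,\alpha_c,\ |\alpha_r-\alpha_c|\ge\Gamma^{-1}. \tag{4}
$$

For given $\omega^2(t)$, $g(t)$, and initial widths, only the last inequality is a restriction. It says that $\Psi(t)$ is never a product state.

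This condition is generic. The flow of $\alpha_c$ consists of Möbius maps, so for given $\alpha_r(0)$ the excluded values of $\alpha_c(0)$ lie on a curve. As an example, consider a quench $\delta_0\to\delta_1$ from the ground state in a fixed trap. Then $\alpha_c=\omega$, while $\alpha_r$ is real only at the values $\delta_0$ and $\delta_1^2/\delta_0$. Hence (4) holds for all times unless one of these values equals $\omega$.

Put $\tau=N^{-1/2}$ and $\tau'=(1-1/N)^{1/2}$. Let $p_X$ be the momentum conjugate to $X$, and define

$$
a_i=\frac{\alpha_rx_i+ip_i}{\sqrt{2\mathrm{Re}\,\alpha_r}},\quad A=\tau\sum_ia_i,\quad b_i=\frac{a_i-\tau A}{\tau'},\quad B=\frac{\alpha_cX+ip_X}{\sqrt{2\mathrm{Re}\,\alpha_c}} .
$$

Both $b_i$ and $B$ annihilate $\Psi$. The propagator $U(t,s)$ maps $b_i(s)$ and $B(s)$ to $b_i(t)$ and $B(t)$, up to phases that do not depend on $i$. This gives the Lewis-Riesenfeld invariant [12]

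$$
I=I_r+B^\dagger B,\qquad I_r=\sum_ia_i^\dagger a_i-A^\dagger A=\tau'^2\sum_ib_i^\dagger b_i, \tag{5}
$$

which satisfies $I\Psi=0$ and $U(t,s)I(s)=I(t)U(t,s)$.

Below, $C$ and $c$ denote positive constants depending on $\Gamma$ and $T$. In Secs. II C, IV, and V, the number $M\ge2$ is fixed and $N$ is large. There all constants may also depend on $M$, and we write

$$
\varepsilon=N^{-(M-1)/2},\qquad \mathcal E(t)=\nu(t)^MN^{1-M}\asymp\varepsilon^2 .
$$

The symbol $\asymp$ means equality up to constant factors.

### B. Representing the exact state with natural orbitals

The natural orbitals of the HIM are oscillator states with geometric occupations [13]. We need this known fact with control of the $N$ dependence.

Let $X'=(N-1)^{-1/2}\sum_{j\ge2}x_j$. The state $\Psi$ is a Gaussian in $(x_1,X')$, times a Gaussian of width $\alpha_r$ in the other $N-2$ coordinates. From $a_1=\tau'b_1+\tau A$ we find

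$$
\langle a_1^\dagger a_1\rangle=\nu/N,\qquad|\langle a_1^2\rangle|=\sqrt{\nu(\nu+1)}/N .
$$

The reduced state of particle 1 is therefore thermal for a mode $\tilde a_1=a_1+O(1/N)a_1+O(1/N)a_1^\dagger$. The same calculation applies to $X'$, with $\alpha_r$ and $\alpha_c$ interchanged. It gives a mode $\tilde A$ that differs by $O(1/N)$ from the annihilator of width $\alpha_c$ in $X'$. The Schmidt decomposition is thus

$$
\Psi=\sum_{k\ge0}\sigma_k\,\phi_k\otimes\theta_k,\qquad\sigma_k^2=(1-\eta)\eta^k,\qquad\frac{\eta}{(1-\eta)^2}=\frac{\nu(N-1)}{N^2}. \tag{6}
$$

Up to phases, $\phi_k$ and $\theta_k$ are the number states of $\tilde a_1$ and $\tilde A$, with the remaining Gaussian included in $\theta_k$. We have $\eta=(\nu/N)[1+O(1/N)]$, and $\eta$ is bounded away from 1. So $\nu$ is the number of depleted particles as $N\to\infty$.

Write $n_i=\tilde a_i^\dagger\tilde a_i$, $\mathcal N=\sum_in_i$, and $\mathcal N'=\mathcal N-n_1$. Then

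$$
\|\mathcal N'\theta_k\|\le C(1+k),\qquad \|(1+\mathcal N)^s\Theta\|\asymp\|(1+I)^s\Theta\|\quad(s=\tfrac12,1). \tag{7}
$$

Indeed, replacing $\tilde a$ by $a$ changes each of the $N$ number operators by a quadratic expression with coefficients $O(1/N)$. Also, $A$ and $B$ are related by a bounded Bogoliubov transformation and commute with $I_r$. This proves the first bound and the case $s=1$. Operator monotonicity of the square root gives $s=\frac12$.

For $z\in\{x,p,x+p\}$, put $Z=\tau\sum_iz_i$ and $Z'=(N-1)^{-1/2}\sum_{j\ge2}z_j$. We shall use

$$
\|z_1\Theta\|\le C\|(1+n_1)^{1/2}\Theta\|,\quad\|Z'\Theta\|\le C\|(1+\mathcal N')^{1/2}\Theta\|,\quad\|n_1^{1/2}\Theta\|=\tau\|\mathcal N^{1/2}\Theta\|, \tag{8}
$$

where the last relation holds for symmetric $\Theta$.

### C. The leading state outside the first $M$ orbitals

Let $v$ be symmetric in particles $2,\dots,N$, and let $v^{(i)}$ be $v$ with particles 1 and $i$ exchanged. Set $Sv=\tau\sum_iv^{(i)}$. For symmetric $\Theta$ we have $\langle\Theta,Sv\rangle=\sqrt N\langle\Theta,v\rangle$.

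The states $|k,l\rangle=b_1^{\dagger k}B^{\dagger l}\Psi/\sqrt{k!\,l!}$ form an orthonormal basis for the two modes $(x_1,X')$. The vectors $S|k,l\rangle$ are mutually orthogonal, because they have $I_r=k$ and $B^\dagger B=l$. Since $[b_i,b_j^\dagger]=-1/(N-1)$ for $i\ne j$,

$$
\|S|k,l\rangle\|^2=1+(-1)^k(N-1)^{1-k}. \tag{9}
$$

Define

$$
\chi=S(\phi_M\otimes\theta_M),\qquad \Xi=S|M,M\rangle/\|S|M,M\rangle\| .
$$

Up to a phase, $\Xi(t)$ is an exact solution of the Schrödinger equation. We claim that, for some phase $\vartheta$,

$$
\|\chi-e^{i\vartheta}\Xi\|=O(N^{-1/2}). \tag{10}
$$

The operators $b_1$ and $B$ differ from $\tilde a_1$ and $\tilde A$ by ladder operators with coefficients $O(\tau)$. By (6), $\Psi-\phi_0\otimes\theta_0$ is $O(\tau)$, even after a fixed polynomial in these ladder operators is applied. Hence $v=\phi_M\otimes\theta_M-e^{i\vartheta}|M,M\rangle$ has norm $O(\tau)$ for a suitable $\vartheta$.

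Let $G_0$ project on $k=0$. Write $\tilde a_1^\dagger=\beta b_1^\dagger+D$, where $\beta=O(1)$ and $D=O(1/N)b_1+O(\tau)B+O(\tau)B^\dagger$. Since $G_0b_1^\dagger=0$,

$$
G_0\tilde a_1^{\dagger2}=G_0\big(\beta[D,b_1^\dagger]+D^2\big).
$$

As $M\ge2$, this gives $\|G_0v\|=O(1/N)$. By (9), $\|Sv\|^2\le2\|v\|^2+N\|G_0v\|^2=O(1/N)$. Equation (9) also gives $\|S|M,M\rangle\|=1+O(1/N)$, and (10) follows.

## III. The MCTDHB Method

### A. Equations of motion and initial state

An $M$-orbital state is a symmetric state whose one-body density matrix $\rho$ has rank at most $M$. For a state $\Phi$ of rank $M$ we use three projectors:

- $P$ projects on the occupied orbitals, and $Q=1-P$.
- $P'=P_2\cdots P_N$.
- $\Pi\le P'$ projects on the $M$-dimensional support of the reduced state of particles $2,\dots,N$.

Thus $P_1\Phi=\Pi\Phi=\Phi$. Let $\Pi_i$ be the analogue of $\Pi$ with particle $i$ singled out. The projector on the tangent space at $\Phi$ is $P_T=P^{\otimes N}+\sum_iQ_i\Pi_i$, and MCTDHB is the Dirac-Frenkel evolution [1,14]

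$$
i\dot\Phi=P_TH\Phi=H\Phi-R,\qquad R=(1-P_T)H\Phi=-g(1-P_T)X^2\Phi . \tag{11}
$$

The last equality holds because $\sum_iG_i\Phi$ is tangent for every one-body operator $G$. For the same reason the norm is conserved, and one-body expectation values obey the exact Ehrenfest equations.

Let $\bar P$ and $\bar\Pi$ project on the spans of the $\phi_k$ and of the $\theta_k$ with $k<M$. We start from the natural-orbital truncation

$$
\Phi(0)=\bar P^{\otimes N}\Psi(0)/\|\bar P^{\otimes N}\Psi(0)\| . \tag{12}
$$

This state has rank $M$. In the Bargmann representation of the $\tilde a_i$, we have $\Psi\propto\exp(\beta_1\sum_i\zeta_i^2+\beta_2\sum_{i<j}\zeta_i\zeta_j)$ with $\beta_2\ne0$. The coefficients of $\zeta_1^k\zeta_2^l$ with $k,l<M$ form the invertible matrix $\mathsf L\,\mathrm{diag}(\beta_2^k/k!)\,\mathsf L^{\rm T}$, where $\mathsf L$ is unit triangular.

Write $\Delta=\Phi-\Psi$. The inequality $1-\bar P^{\otimes N}\le\sum_i(1-\bar P_i)$ involves only operators that commute with $\mathcal N$. With (6) it gives

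$$
\|(1-\bar P^{\otimes N})\Psi\|^2\le N\eta^M,\qquad \|(1+\mathcal N)(1-\bar P^{\otimes N})\Psi\|^2\le N\sum_{k\ge M}\sigma_k^2\|(1+k+\mathcal N')\theta_k\|^2 .
$$

If $N\eta^M\le\frac12$, normalization and (7) then yield

$$
\|\Delta(0)\|^2\le N\eta^M(1+CN\eta^M),\qquad\|(1+I)\Delta(0)\|^2\le CM^2N\eta^M . \tag{13}
$$

### B. Moments and existence of the solution

Let $n^\circ$ be the operator $n$ at $t=0$. For integers $k\ge2$ put $w(n)=(n+k)^k$ and $m_k=\langle\Phi,w(n_1^\circ)\Phi\rangle$. Write $H=\sum_ih_i-2K\sum_{i<j}x_ix_j$, where $h$ is quadratic with bounded coefficients. The Ehrenfest equation is

$$
\dot m_k=i\big\langle[h_1-2K(N-1)x_1x_2,\;w(n_1^\circ)]\big\rangle .
$$

For $j=1,2$ we have $0\le w(n+j)-w(n)\le Ck(n+k)^{k-1}$. The Cauchy-Schwarz inequality bounds the first commutator by $Ckm_k$. It bounds the second by $Ckm_k^{1/2}\langle(n_1^\circ+k)^{k-1}(n_2^\circ+k)\rangle^{1/2}$, which is at most $Ckm_k$ by Hölder's inequality. Hence

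$$
m_k(t)\le e^{Ckt}m_k(0). \tag{14}
$$

Because the interaction is unbounded, the existence theory of Ref. [7] does not apply directly. We show that (11) and (12) have a solution with Schwartz orbitals, which continues as long as the $M$ occupations stay away from zero.

Pass to the interaction picture of $h$, whose propagator preserves the Schwartz space. There $x(t)$ is linear in the ladder operators of $n^\circ$. The equations of Ref. [1] for the column $\varphi$ of orbitals and the coefficient vector $\mathbf C$ take the form

$$
i\dot\varphi=\mathsf B\,x(t)\varphi+\mathsf B'\varphi,\qquad i\dot{\mathbf C}=\mathsf H\mathbf C .
$$

The finite matrices $\mathsf B$, $\mathsf B'$, and $\mathsf H$ are smooth functions of $\mathbf C$ and of $\langle\varphi_k,x(t)\varphi_l\rangle$ wherever $\rho$ has rank $M$. For $0\le s'<s\le1$,

$$
\|e^{s'n^\circ}x(t)\varphi\|\le C(s-s')^{-1/2}\|e^{sn^\circ}\varphi\| .
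$$

The singularity is integrable. For short times the Picard iteration is therefore a contraction in the norm $\sup_t\big(\|e^{(s-t)n^\circ}\varphi(t)\|+|\mathbf C(t)|\big)$, which gives a unique local solution.

If the occupations stay bounded below, (14) bounds $\|x\varphi_k\|$ and hence the matrices. The $j$th Dyson term of the linear orbital equation is then bounded by $(\mathrm{const}\cdot t)^jj^{j/2}/j!$ in the norm with weight $e^{sn^\circ/2}$. This series converges for all $t$, so the solution can be continued.

## IV. Ground state of the HIM: MCTDHB vs. exact solution

### A. What every $M$-orbital state misses

We begin with a constraint that holds for every state (2) satisfying (4). Let $\Phi$ be any $M$-orbital state with $\|\Delta\|=O(\varepsilon)$. Put

$$
\Delta_{kl}=\langle\phi_k\otimes\theta_l,\Delta\rangle=\tau\langle S(\phi_k\otimes\theta_l),\Delta\rangle,\qquad0\le k,l\le M .
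$$

The vector $S(\phi_k\otimes\theta_l)$ is obtained by creating a boson in $\phi_k$ on top of $\theta_l$. For $k\ge1$ its squared norm is at most $1+\langle\theta_l,\mathcal N'\theta_l\rangle=O(1)$. Thus $\Delta_{kl}=O(\tau\varepsilon)$ for $k\ge1$, while $\Delta_{0l}=O(\varepsilon)$.

The $(M+1)\times(M+1)$ matrix $\sigma_k\delta_{kl}+\Delta_{kl}$ is singular, because $\Phi$ has rank at most $M$. Divide row $k$ by $\sigma_k$, and note that

$$
\sigma_0\asymp1,\qquad\sigma_{M-1}\asymp\varepsilon\le\tau,\qquad\sigma_M\asymp\tau\varepsilon .
$$

The first $M$ rows become $\delta_{kl}+O(\tau)$, and the last row is $O(1)$. The determinant is therefore $1+\Delta_{MM}/\sigma_M+O(\tau)$, and it vanishes. It follows that $\langle\chi,\Delta\rangle=-\sqrt N\sigma_M[1+O(\tau)]$.

Let $\Delta_\perp$ be the part of $\Delta$ orthogonal to $\Xi$. Using (6) and (10), we obtain

$$
|\langle\Xi,\Delta\rangle|^2=\mathcal E\,[1+O(N^{-1/2})],\qquad\|\Delta\|^2=\mathcal E\,[1+O(N^{-1/2})]+\|\Delta_\perp\|^2 . \tag{15}
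$$

Comparison with (13) has two consequences. First, the best possible approximation satisfies

$$
\inf_{\Theta\ M\text{-orbital}}\|\Theta-\Psi\|^2=\mathcal E\,[1+O(N^{-1/2})]. \tag{16}
$$

Second, the truncation (12) has

$$
\|\Delta_\perp(0)\|=O(N^{-1/4}\varepsilon). \tag{17}
$$

### B. The energy

Let $E$ be the exact ground-state energy of a static HIM. Let $E_M$ be the infimum of the energy over normalized $M$-orbital states, which is the quantity that imaginary-time MCTDHB seeks.

**Result 1.** *Let $\omega$, $\delta$, and $|\delta-\omega|$ be bounded above and bounded away from zero. For fixed $M\ge2$ and $N\to\infty$,*

$$
E_M-E=M(\delta+\omega)\left[\frac{(\delta-\omega)^2}{4\delta\omega}\right]^MN^{1-M}\,\big[1+O(N^{-1/4})\big]. \tag{18}
$$

Here $H-E=\delta I_r+\omega B^\dagger B$ annihilates $\Psi$ and has the eigenvalue $M(\delta+\omega)$ on $\Xi$. Hence

$$
\langle\Phi,(H-E)\Phi\rangle=M(\delta+\omega)|\langle\Xi,\Delta\rangle|^2+\langle\Delta_\perp,(H-E)\Delta_\perp\rangle .
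$$

For the state (12), the last term is at most $C\|\Delta_\perp\|\,\|I\Delta\|=O(N^{-1/4}\varepsilon^2)$, by (13) and (17). With (15), this gives the upper bound.

Any state of lower energy has $\|\Delta\|=O(\varepsilon)$ after a choice of phase, because $H$ has a gap of at least $\min(\delta,\omega)$. Equation (15) applies to it, and the last term is nonnegative. This gives the lower bound and proves (18).

Equation (18) can be compared with Table I of Ref. [3], where $\omega=1$ and $K(N-1)=1/2$, so that $\delta\to\sqrt2$. The middle columns below give $N^{M-1}(E_M-E)$, obtained by subtracting the published energies. The last column is the limit $M(1+\sqrt2)[(3\sqrt2-4)/8]^M$ given by (18).

| $M$ | $N=10$ | $N=100$ | $N=1000$ | Eq. (18), $N\to\infty$ |
|---|---|---|---|---|
| 2 | $4.206\times10^{-3}$ | $4.413\times10^{-3}$ | $4.439\times10^{-3}$ | $4.442\times10^{-3}$ |
| 3 | $2.237\times10^{-4}$ | $2.045\times10^{-4}$ | $2.01\times10^{-4}$ | $2.021\times10^{-4}$ |
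| 4 | $9.60\times10^{-6}$ | $8.0\times10^{-6}$ | not given | $8.17\times10^{-6}$ |

The agreement involves no fitted parameter. Each added orbital gains one power of $N$, which explains the faster convergence seen in larger systems.

## V. The time-dependent HIM: MCTDHB vs. exact dynamics

We now show that the variational dynamics attains the limit (16).

**Result 2.** *Fix $M\ge2$, $T$, and $\Gamma$, and assume (4). For $N\ge N_0(M,T,\Gamma)$, the MCTDHB solution starting from (12) exists on $[0,T]$ without regularization. Uniformly on this interval,*

$$
\|\Phi(t)-\Psi(t)\|^2=\nu(t)^MN^{1-M}\,\big[1+O(N^{-1/3})\big], \tag{19}
$$

*and the occupations of $\Phi(t)$, normalized to unit sum, are*

$$
\lambda_k(t)=[\nu(t)/N]^k\,\big[1+O(N^{-1/2})\big],\qquad0\le k<M . \tag{20}
$$

We measure the error with the invariant, in the spirit of the counting method for mean-field limits [15]:

$$
F=\langle\Delta,(1+I)\Delta\rangle .
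$$

Since $I\Psi=0$, we have $\langle\Phi,I\Phi\rangle\le F$. The proof first establishes $F=O(\varepsilon^2)$, and then shows that the residual points along $\Xi$.

### A. The residual is controlled by the error

This subsection holds for all $N\ge2$, with constants independent of $M$. Define

$$
V_z=Q_1z_1(1-\Pi)Z'\Phi .
$$

In $Z^2\Phi$ the terms $z_i^2\Phi$ are tangent. Sort the remaining terms by the number of particles outside the range of $P$, which is zero, one, or two. The result is

$$
\begin{aligned}
(1-P_T)Z^2\Phi&=\frac{2\sqrt{N-1}}{N}\sum_i(P'V_z)^{(i)}+\frac1N\sum_{i\ne j}Q_iQ_jz_iz_j\Phi\\
&=\tau'S\big[2V_z-(1-P')V_z\big].
\end{aligned} \tag{21}
$$

Terms with different sets of outside particles are orthogonal. Consequently

$$
\|(1-P')V_z\|=\|Q_1Q_2z_1z_2\Phi\|,\quad\|S(1-P')V_z\|=\sqrt2\,\|(1-P')V_z\|,\quad\|(1-P_T)Z^2\Phi\|\le2\|V_z\| . \tag{22}
$$

The key step uses the entanglement of $\Psi$. Any operator $G_1$ on particle 1 commutes with $\Pi$, so $(1-\Pi)G_1\Phi=0$. Modulo such operators, $-\sqrt N\,b_1$ and $B/\tau'$ are the annihilators in $X'$ of widths $\alpha_r$ and $\alpha_c$. Because $|\alpha_r-\alpha_c|\ge\Gamma^{-1}$, every $Z'$ is a linear combination of these two annihilators with bounded coefficients. Using (5) and permutation symmetry, we get

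$$
\|(1-\Pi)Z'\Phi\|\le C\big(\sqrt N\|b_1\Phi\|+\|B\Phi\|\big)\le CF^{1/2}. \tag{23}
$$

No inverse occupation appears in this bound.

From $i\dot\Delta=H\Delta-R$ and the invariance of $I$, we have $\dot F=2\,\mathrm{Re}\langle(1+I)\Delta,iR\rangle$. As $I\Delta=I\Phi$ and $R$ is orthogonal to the tangent space,

$$
|\dot F|\le2\big(\|\Delta\|+\|(1-P_T)I\Phi\|\big)\|R\| .
$$

The operator $I$ is a one-body operator plus $B^\dagger B-A^\dagger A$. The latter is a combination, with bounded coefficients, of a constant and the three squares $Z^2$. Equations (11) and (22) therefore give

$$
|\dot F|\le C\Big(F+\max_z\|V_z\|^2\Big). \tag{24}
$$

Finally, $P_1$ commutes with $(1-\Pi)Z'$, so $\|V_z\|\le C\|zP\|F^{1/2}$. Thus

$$
|\dot F|\le C\,\|(1+n)^{1/2}P\|^2\,F . \tag{25}
$$

### B. The orbitals follow the exact natural orbitals

Suppose that $F\le\kappa\varepsilon^2$ at some time. For the moment, the constants in $O(\cdot)$ may depend on $\kappa$. By (7) and (8),

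$$
\|n_1^{1/2}\Delta\|=O(\tau\varepsilon),\qquad\|X'\Delta\|=O(\varepsilon).
$$

The extra factor $\tau$ comes from Bose symmetry. It makes the error smaller than even the weakest retained Schmidt coefficient, $\sigma_{M-1}\asymp\varepsilon$.

For $k<M$, contract $\Phi$ with $\phi_k$ in particle 1. This gives vectors in the range of $\Pi$,

$$
r_k=\sigma_k\theta_k+e_k,\qquad\|e_0\|=O(\varepsilon),\quad\|e_k\|=O(\tau\varepsilon)\ \ (k\ge1),\quad\|X'e_k\|=O(\varepsilon). \tag{26}
$$

Hence $r_k/\sigma_k=\theta_k+O(\tau)$ and $\|X'r_k\|/\sigma_k=O(1)$. These $M$ vectors are nearly orthonormal, so they span the range of $\Pi$.

Next contract $\Phi$ with $\theta_k$. This gives vectors in the range of $P$,

$$
u_k=\sigma_k\phi_k+\Delta_{0k}\phi_0+d_k,\qquad d_k\perp\phi_0,\qquad\|(1+n)^{1/2}d_k\|=O(\tau\varepsilon).
$$

Put $\hat u_0=u_0/(\sigma_0+\Delta_{00})$, and $\hat u_k=(u_k-\Delta_{0k}\hat u_0)/\sigma_k$ for $1\le k<M$. In the norm with weight $(1+n)^{1/2}$, we have $\hat u_0=\phi_0+O(\tau\varepsilon)$ and $\hat u_k=\phi_k+O(\tau)$. These vectors span the range of $P$. Altogether,

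$$
\|(1+n)^{1/2}(P-\bar P)\|+\|\Pi-\bar\Pi\|=O(\tau),\qquad\|Q\phi_0\|=O(1/N),\qquad\|X'\Pi\|=O(1). \tag{27}
$$

The occupations follow from $\bar P_1\Phi=\sum_{k<M}\sigma_k\,\phi_k\otimes(r_k/\sigma_k)$. The Gram matrix of the $r_k/\sigma_k$ is $1+O(\tau)$, and $\bar P$ is an isometry on the range of $P$ up to $O(\tau)$. The singular values of $\Phi$ are thus $\sigma_k[1+O(\tau)]$, which is (20).

We now close the argument. For $N\ge N_0(\kappa)$, Eq. (27) gives $\|(1+n)^{1/2}P\|^2\le2M$, whatever the value of $\kappa$. As long as $F\le\kappa\varepsilon^2$, Eqs. (25) and (13) imply $F\le C_*\varepsilon^2$, with $C_*$ independent of $\kappa$.

Choose $\kappa=2C_*$. By continuity, $F$ never reaches $\kappa\varepsilon^2$. The occupations then stay positive by (20), and the solution continues up to $T$ by Sec. III B. We have proved

$$
F(t)=O(\varepsilon^2),\qquad0\le t\le T . \tag{28}
$$

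### C. The direction of the residual

Put $V=V_x$, $J=QxP$, and $W=(1-\Pi)X'\Phi$. Then $V=J_1W$, and $\|W\|=O(\varepsilon)$ by (23) and (28). The operators $x$ and $X'$ change the index of $\phi_k$ and $\theta_k$ by one. Hence (27) gives

$$
J=\gamma\,|\phi_M\rangle\langle\phi_{M-1}|+O(\tau),\qquad(1-\Pi)X'\theta_{M-1}=\gamma'\theta_M+O(\tau),
$$

with bounded numbers $\gamma$ and $\gamma'$.

Write $e=e_{M-1}$. By (26) and (27), $\|\Pi X'e\|\le\|X'\Pi\|\,\|e\|=O(\tau\varepsilon)$. Therefore

$$
V=\gamma\gamma'\sigma_{M-1}\,\phi_M\otimes\theta_M+\gamma\,\phi_M\otimes X'e+V',\qquad\|V'\|=O(\tau\varepsilon). \tag{29}
$$

We insert (29) into (21). The first term gives a multiple of $\chi$. Three contributions remain, and we test them against a symmetric vector $\Theta$.

(i) For the second term of (29), Eq. (8) and symmetry give

$$
\sqrt N\,|\langle\Theta,\phi_M\otimes X'e\rangle|\le C\sqrt N\,\|n_1^{1/2}(1+\mathcal N')^{1/2}\Theta\|\,\|e\|\le C\tau\varepsilon\,\|(1+\mathcal N)\Theta\| .
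$$

(ii) The component of $V'$ with particle 1 in $\phi_0$ equals that of $V=Q_1V$. Its norm is at most $\|Q\phi_0\|\,\|V\|=O(\varepsilon/N)$. Separating this component,

$$
\sqrt N\,|\langle\Theta,V'\rangle|\le\sqrt N\,\|n_1^{1/2}\Theta\|\,\|V'\|+C\tau\varepsilon\|\Theta\|\le C\tau\varepsilon\,\|(1+\mathcal N)\Theta\| .
$$

(iii) By (22), the term $S(1-P')V$ has norm $\sqrt2\,\|J_1J_2\Phi\|$. We have $\|J_2\Phi\|=\|(1-P')X'\Phi\|\le\|W\|$, and so

$$
\|J_1J_2\Phi\|\le|\gamma|\,\|J_2r_{M-1}\|+O(\tau\varepsilon)\le C\sigma_{M-1}\|n_2^{1/2}\theta_{M-1}\|+O(\tau\varepsilon)=O(\tau\varepsilon).
$$

The second step uses $M\ge2$. The third uses (7) and the symmetry of $\theta_{M-1}$.

By (7), these estimates show that $R=c_R\chi+R'$, with $c_R=O(\varepsilon)$ and $\|(1+I)^{-1}R'\|=O(\tau\varepsilon)$. With (10), the part of $R$ orthogonal to $\Xi$ obeys

$$
\|(1+I)^{-1}R_\perp\|=O(\tau\varepsilon). \tag{30}
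$$

### D. The error law

Since $\Xi(t)$ solves the Schrödinger equation up to a phase, the projection orthogonal to it is carried along by $U$. Duhamel's formula gives

$$
\Lambda(t):=\Delta_\perp(t)-U(t,0)\Delta_\perp(0)=i\int_0^tU(t,s)R_\perp(s)\,ds .
$$

The invariance of $I$ and (30) imply $\|(1+I)^{-1}\Lambda\|=O(\tau\varepsilon)$. Equation (28) implies $\|(1+I)^{1/2}\Lambda\|=O(\varepsilon)$. By Hölder's inequality in the spectral decomposition of $I$,

$$
\|\Lambda\|\le\|(1+I)^{-1}\Lambda\|^{1/3}\,\|(1+I)^{1/2}\Lambda\|^{2/3}=O(N^{-1/6}\varepsilon).
$$

With (17), this gives $\|\Delta_\perp(t)\|^2=O(N^{-1/3}\varepsilon^2)$. Inserting it into (15) proves (19) and completes the proof of Result 2.

In summary, the residual feeds essentially one exact solution, $\Xi$. The amplitude of the error along $\Xi$ is fixed at each instant by the rank constraint of Sec. IV A, so it carries no memory of earlier times.

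## VI. Convergence with the number of orbitals

The estimates of Sec. V A also apply to the few-boson systems used in numerical benchmarks.

**Result 3.** *Assume (4). There are constants $C,\mu>0$, depending only on $\Gamma$ and $T$, with the following property. For all $N\ge2$ and $M\ge2$, the MCTDHB solution starting from (12) satisfies*

$$
\|\Phi(t)-\Psi(t)\|^2\le C\,N\,\eta(0)^{\mu M} \tag{31}
$$

*at all times $t\le T$ up to which it exists.*

Since $\|\Delta\|\le2$, we may assume $N\eta(0)^M\le\frac12$. Then (6) and (12) give $m_k(0)\le(Ck)^k$, and (14) gives $m_k(t)\le(Ck)^k$ on $[0,T]$ with a larger $C$.

Split $(1-\Pi)Z'\Phi$ into the parts with $n_1^\circ\le L$ and $n_1^\circ>L$. On the first part use (23) and the bound $C(1+L)^{1/2}$ for $z_1$. On the second drop $1-\Pi$, which commutes with all operators on particle 1. By (8) at $t=0$, symmetry, and Hölder's inequality,

$$
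\|V_z\|^2\le C(1+L)F+CN\big\langle(1+n_1^\circ)(1+n_2^\circ)\mathbf 1_{n_1^\circ>L}\big\rangle\le C(1+L)F+CNL^{-k}m_{k+2}.
$$

Take $k$ to be the integer part of a small multiple of $L$. The last term is then at most $CNe^{-cL}$.

Put $f=F/N$. While $f<1$, choose $L=c^{-1}\ln(1/f)$. Equation (24) becomes the Osgood-type inequality

$$
\dot f\le C_1f\ln(\mathrm e/f),\qquad\text{whence}\qquad f(t)\le\mathrm e\,f(0)^{\exp(-C_1T)} .
$$

If the right-hand side is below 1, then $f<1$ persists by continuity. Otherwise the resulting bound on $\|\Delta\|^2$ is trivial. By (13), $f(0)\le CM^2\eta(0)^M\le C\eta(0)^{M/2}$. This proves (31) with $\mu=\frac12e^{-C_1T}$.

## VII. Discussion and Outlook

The benchmark of Ref. [3] showed numerically that MCTDHB converges for selected particle numbers and driving protocols. Results 1–3 replace these observations by proofs, for every protocol and Gaussian state satisfying (4). Equations (16) and (19) show that the ratio of the MCTDHB error to the smallest possible $M$-orbital error tends to one. The driving enters the leading error only through the present value of $\nu(t)$. The length of the time interval affects only $N_0$ and the remainder.

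The error can be read off from a single computation. Combining (19) and (20) gives

$$
\|\Phi-\Psi\|^2=N\,\frac{\lambda_{M-1}^2}{\lambda_{M-2}}\,\big[1+O(N^{-1/3})\big].
$$

Thus the squared error is $N$ times the extrapolated occupation of the first missing orbital. The factor $N$ shows that a threshold on relative occupations should depend on the particle number, in line with the warning of Ref. [6].

Some entanglement condition is needed for stability. Let $\Psi(0)$ be a product Gaussian. Choose $\Phi(0)$ arbitrarily close to it, with $M$ occupied orbitals that are all even. For $i\ne j$, the vector $x_ix_j\Phi$ has two particles in odd functions and is orthogonal to the tangent space. MCTDHB then evolves $\Phi$ with $\sum_ih_i$ alone, and $\Phi$ stays arbitrarily close to a product state for every $M$. By (6), however, the squared distance of $\Psi(t)$ from every product state is at least $\eta(t)$, which becomes positive once the interaction acts. That MCTDH can fail when singular values are not controlled was pointed out in Ref. [8].

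The results have definite limits. They do not cover the quench from the noninteracting gas studied in Ref. [3], where the initially empty orbitals must be chosen by an additional rule. The exponent in (31) is not sharp, and we have proved existence on all of $[0,T]$ only for $N\ge N_0$. The gain of one power of $N$ per orbital relies on the harmonic interaction, which correlates the particles through a single collective mode. For contact interactions infinitely many modes contribute, and the same law should not be expected.
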